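\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}

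\title{\bf Limits of Orthogonal Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Zariski closure of the set of $n$-tuples of pairwise orthogonal,
non-isotropic vectors in $\CC^d$. It is Cohen-Macaulay only when the
orthogonality relations already generate its prime ideal. We decide its
normality for all but four pairs $(d,n)$, and we find its ideal for an
infinite family of pairs. The first of these solves a problem of Casabella and
Sammartano: the ideal of orthogonal bases of $\RR^6$ is generated by $15$
quadrics and $330$ forms of degree $12$.
\end{abstract}

\section{Introduction}

Let $x_1,\ldots,x_6$ be an orthogonal basis of $\RR^6$, written as the columns
of a matrix $x$. Then
\[
 x^T x \,\,=\,\, {\rm diag}(t_1,t_2,t_3,t_4,t_5,t_6).
\]
The off-diagonal entries of this Gram matrix are $15$ quadrics in $36$
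unknowns. Which other polynomials vanish on all orthogonal bases?

Fix a complex $3\times 6$ matrix $W$ of rank three with $WW^T=0$, and write
$Wx_j=(u_j,v_j,w_j)^T$. The identity $\sum_j x_jx_j^T/t_j={\rm Id}$ implies
$\sum_j (Wx_j)(Wx_j)^T/t_j=0$. Hence the six points $Wx_j$ in $\PP^2$ lie on a
conic:
\begin{equation}\label{eq:conic}
\det\begin{bmatrix}
u_1^2 & u_1v_1 & u_1w_1 & v_1^2 & v_1w_1 & w_1^2\\
\vdots&\vdots&\vdots&\vdots&\vdots&\vdots\\
u_6^2 & u_6v_6 & u_6w_6 & v_6^2 & v_6w_6 & w_6^2
\end{bmatrix}\,\,=\,\,0 .
\end{equation}
This equation of degree $12$ does not follow from the quadrics. Indeed, any six
vectors in an isotropic $3$-space are pairwise orthogonal, and their images
under $W$ can be arbitrary. We shall prove that no further equations are needed.

The closure of the set of orthogonal bases in $\CC^{n\times n}$ changes its
character as $n$ grows. The first item below is known \cite{CS}, and the others
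are proved in this article:
\begin{itemize}\itemsep0pt
\item $n\le 5$: The variety is a normal complete intersection of $\binom n2$ quadrics.
\item $n=6$: It is normal but not Cohen-Macaulay. Its ideal has $15+330$ minimal generators.
\item $7\le n\le 10$: It is not Cohen-Macaulay, and neither is its normalization.
\item $n\ge 11$: The same holds, and the variety is not normal.
\end{itemize}

Our setting is that of $n\le d$ pairwise orthogonal vectors in $\CC^d$. The
orthogonality relations generate the Lov\'asz-Saks-Schrijver ideal of the
complete graph \cite{CW,LSS}. Their zero set is the \emph{variety of orthogonal
frames}. Casabella and Sammartano \cite{CS} classified its components and
determined when the ideal is prime. Xie \cite{Xie} determined when the scheme
has rational singularities. The closure $Z_{d,n}$ of the frames with no
isotropic vector is the \emph{principal component}. The introduction of
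\cite{CS} points out that its ideal and its singularities are known only for
special $(d,n)$, and it singles out the equations for orthogonal bases of
$\RR^6$ as an open problem. We ask what $Z_{d,n}$ looks like when the quadrics
no longer define it.

Our method comes from the work of El Maazouz, Sturmfels and Sverrisd\'ottir
\cite{EMSS} on Gram matrices with zero diagonal blocks. They realize the cone
of isotropic matrices as the image of a vector bundle over the orthogonal
Grassmannian, and they combine this with Serre's criterion for a complete
intersection. In even dimension their cone has two components. For us, that
cone is what must be removed from the variety of frames. The vector bundle
yields the missing equations, and the meeting of the two components destroys
the Cohen-Macaulay property.

The article is structured as follows. Section~\ref{sec2} introduces an integer
$e=e(d,n)$ which is negative exactly when the quadrics generate a prime ideal.
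For each value of $d-n$, the smallest pair with $e\geq 0$ is called
\emph{critical}. We also describe two ways of slicing the variety of frames. In
Section~\ref{sec3} we blow up the isotropic cone. Theorem~\ref{thm:equations}
shows that $Z_{d,n}$ is normal for critical pairs, and it gives generators for
the prime ideal. Section~\ref{sec4} is about depth. Theorem~\ref{thm:CM} states
that $Z_{d,n}$ is Cohen-Macaulay if and only if $e<0$. In Section~\ref{sec5} we
construct points of $Z_{d,n}$ from the vertices of a cube. This leads to
Theorem~\ref{thm:normal}, which says that $Z_{d,n}$ is normal only if $e<0$ or
$(d,n)$ is critical, with four possible exceptions.

Two things are left open. We do not decide normality for $d=n\in\{7,8,9,10\}$.
For non-critical pairs with $e\ge0$ we do not find generators of the ideal,
though Corollary~\ref{cor:degree} shows that these can have large degree.

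\section{Diagonal Gram Matrices}\label{sec2}

Fix integers $2\le n\le d$. Let $U=\CC^n$, and let $V=\CC^d$ with the standard
bilinear form $\langle\,,\rangle$. The space $M=\Hom(U,V)$ consists of the
$d\times n$ matrices $x$, with columns $x_1,\ldots,x_n$. We write $S=\CC[M]$
and $t_i=\langle x_i,x_i\rangle$. The $c=\binom n2$ quadrics
$\langle x_i,x_j\rangle$ with $i<j$ generate an ideal $I\subset S$. It defines
the scheme $X=X_{d,n}$.

Let $X^\circ\subset X$ be the open set where all $t_i$ are nonzero. The columns
are independent there, so $X^\circ$ is smooth of codimension $c$. It is a single
orbit of ${\rm SO}(d)\times(\CC^*)^n$, by Witt's theorem. Its closure
$Z=Z_{d,n}$, with the reduced structure, is the principal component. We write
$\pp=\pp_{d,n}$ for its prime ideal. Real frames are Zariski dense in $Z$.
Throughout, we use the integers
\[
 q\,=\,\lfloor d/2\rfloor,\qquad r\,=\,\max(0,\,n-\lceil d/2\rceil),\qquad
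 e\,=\,e(d,n)\,=\,\binom r2-q .
\]

\begin{theorem}[{\cite[Theorem 2]{CS}}]\label{thm:CS}
The ideal $I$ is prime if and only if $e<0$. In that case the complete
intersection $X=Z$ is normal.
\end{theorem}

The condition is written as $d\ge D_{\rm prime}(n)$ in \cite{CS}. That form is
obtained by solving the quadratic inequality $e<0$ for even $d$ and for odd $d$.

Our first slice removes a vector that is not isotropic.

\begin{lemma}\label{lem:slice}
Let $n\ge3$. There is a smooth surjection
${\rm O}(d)\times\CC^*\times X_{d-1,n-1}\to X_{d,n}\cap\{t_n\neq0\}$ which
preserves $t_1,\ldots,t_{n-1}$. The preimage of $Z_{d,n}$ is
${\rm O}(d)\times\CC^*\times Z_{d-1,n-1}$.
\end{lemma}

\begin{proof}
Let $u$ be the last unit vector in $V$. The orbit map
$(\gamma,s)\mapsto s\gamma u$ from ${\rm O}(d)\times\CC^*$ to the non-isotropic
vectors is smooth and surjective. Take its base change along $x\mapsto x_n$.
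After applying $\gamma^{-1}$, the equations $\langle x_i,x_n\rangle=0$ place the
other columns in $u^\perp=\CC^{d-1}$. The remaining equations define
$X_{d-1,n-1}$. The loci $X^\circ$ correspond to each other, and pullback under a
smooth map preserves closures and reducedness.
\end{proof}

\begin{corollary}\label{cor:slice}
Let $n\geq 3$.
\begin{itemize}\itemsep0pt
\item[(a)] If $Z_{d,n}$ is normal, or is Cohen-Macaulay, or has a
Cohen-Macaulay normalization, then $Z_{d-1,n-1}$ has the same property.
\item[(b)] If $Z_{d,n}$ is normal then so is $Z_{d,n-1}$.
\item[(c)] If $k\le n-2$ and $e(d-k,n-k)<0$, then the scheme $X$ is normal and
equal to $Z$ near every point that has at least $k$ non-isotropic columns.
\end{itemize}
\end{corollary}

\begin{proof}
These properties ascend and descend along smooth surjections, and normalization
commutes with smooth base change. This gives (a). For (c) we apply
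Lemma~\ref{lem:slice} $k$ times and use Theorem~\ref{thm:CS}. For (b), note that
$Z_{d,n-1}\times\{0\}\subset Z_{d,n}$. So $\CC[Z_{d,n-1}]$ is a retract of
$\CC[Z_{d,n}]$, and a retract of a normal domain is normal.
\end{proof}

The integer $e$ behaves as follows under this slice, provided $r\geq 1$:
\begin{equation}\label{eq:estep}
 e(d-1,n-1)\,=\,e \quad\text{for $d$ odd},\qquad
 e(d-1,n-1)\,=\,e-r+2\quad\text{for $d$ even}.
\end{equation}
We call $(d,n)$ \emph{critical} if $e(d,n)\ge0>e(d-1,n-1)$. By
\eqref{eq:estep}, this means
\begin{equation}\label{eq:critical}
 d\,=\,2q,\qquad n\,=\,q+r\,=\,\binom{r+1}2-e,\qquad 0\,\le\, e\,\le\, r-3 .
\end{equation}
Since $e(d,2)<0$, every pair with $e\ge0$ descends to a critical pair by steps
$(d,n)\mapsto(d-1,n-1)$. The first critical pairs are shown in
Table~\ref{tab:critical}.

\begin{table}[h]
\[
\begin{matrix}
(d,n) && (6,6)&(10,9)&(12,10)&(16,13)&(18,14)&(20,15)\\
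(r,e) && (3,0)&(4,1)&(4,0)&(5,2)&(5,1)&(5,0)\\
q(r+1)&& 12&25&30&48&54&60
\end{matrix}
\]
\vspace{-0.5cm}
\caption{Critical pairs, with the degree of the extra generators of $\pp$.}
\label{tab:critical}
\end{table}

Our second slice is a form of Gale duality \cite{EP}. For a subspace
$K\subset U$, let $\ell_1,\ldots,\ell_n\in K^*$ be the restrictions of the
coordinates on $U$. Consider the linear map
\[
 \varepsilon_K:\CC^n\to\Sym^2K^*,\qquad t\,\mapsto\,
 t_1\ell_1^2+\cdots+t_n\ell_n^2 .
\]
Squares span $\Sym^2K^*$, so $\varepsilon_K$ is injective for general $K$
whenever $n\le\dim\Sym^2K^*$.

Fix an isotropic subspace $L\subset V$ of dimension $k\le n$, and put
$V'=L^\perp/L$. Let $\Omega\subset M$ be the open set where $U\to V/L^\perp$ is
surjective. Each $x\in\Omega$ determines a point $K=x^{-1}(L^\perp)$ of
$\Gr(n-k,U)$ and a linear map $\xi:K\to V'$. Let $\cY$ be the scheme of triples
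$(K,\xi,t)$ with
\begin{equation}\label{eq:model}
 \varepsilon_K(t)\,\,=\,\,\langle\xi,\xi\rangle\qquad\text{in }\,\Sym^2K^*.
\end{equation}
Let $\cZ\subset\cY$ be the reduced closure of the locus where all $t_i$ are nonzero.

\begin{proposition}\label{prop:model}
The map $x\mapsto(K,\xi,t)$ is a smooth surjection $X\cap\Omega\to\cY$, and the
preimage of $\cZ$ is $Z\cap\Omega$. The variety $\cZ$ is irreducible of
codimension $\binom{n-k+1}2$ in the space of all triples.
\end{proposition}

\begin{proof}
Write $V=L^\vee\oplus V'\oplus L$, where $L^\vee$ is isotropic and dual to $L$,
and $V'$ is orthogonal to both. Decompose $x=(A,x',B)$ accordingly. Then
$\Omega$ is the locus where $A$ is surjective, $K=\ker A$, and $\xi=x'|_K$. In
dual bases of $L^\vee$ and $L$, the Gram matrix equals
\[
 G\,\,=\,\,A^TB+B^TA+x'^{\,T}x' .
\]
For surjective $A$, the image of $B\mapsto A^TB+B^TA$ is the space of symmetric
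forms that vanish on $K\times K$. Hence $(A,x',B)\mapsto(A,x',G)$ is an affine
bundle over the variety defined by $G|_K=\langle\xi,\xi\rangle$. The map
$(A,x')\mapsto(K,\xi)$ is also smooth and surjective. So $\Omega$ maps smoothly
onto
\[
 \mathcal W\,=\,\bigl\{(K,\xi,G)\,:\,G\in\Sym^2U^*,\ G|_K=\langle\xi,\xi\rangle\bigr\}.
\]
The off-diagonal entries of $G$ cut out $\cY$ in $\mathcal W$ and $X\cap\Omega$
in $\Omega$. This proves the first sentence.

Some ${\rm O}(d)$-translate of $L$ projects injectively to the first $n$
coordinates, so $X^\circ$ meets $\Omega$. Thus $\cZ$ is irreducible of
codimension $c$ in $\mathcal W$. The fibers of $\mathcal W$ over $(K,\xi)$ have
dimension $c+n-\binom{n-k+1}2$, and the claim follows.
\end{proof}

We shall use three instances of \eqref{eq:model}. The quadratic space $V'$ has
dimension $0$ in Section~\ref{sec3}, dimension $2$ in Section~\ref{sec4}, and
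dimension $1$ in Section~\ref{sec5}.

\section{Equations from the Isotropic Cone}\label{sec3}

In this section $(d,n)$ is critical, so \eqref{eq:critical} holds. We embed
$\Gr(r,U)$ by the maximal minors of a $q\times n$ matrix with kernel $K$. It
contains the degeneracy locus
\[
 \Gamma\,=\,\bigl\{K\in\Gr(r,U)\,:\,\ell_1^2,\ldots,\ell_n^2\
 \text{are linearly dependent}\bigr\}.
\]
If $e=0$ then $\Gamma$ is the hypersurface defined by $\det\varepsilon_K$. This
is a nonzero section of $\det\Sym^2K^*$, so it is a form of degree $r+1$ in the
maximal minors. The following is our first main result.

\begin{theorem}\label{thm:equations}
If $(d,n)$ is critical then $Z$ is normal. Its prime ideal $\pp$ is generated by
$I$ and the polynomials $h(Wx)$ of degree $q(r+1)$. Here $W$ is any $q\times d$
matrix with $WW^T=0$, and $h$ is any form of degree $r+1$ in the maximal minors
that vanishes on $\Gamma$.

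If $e=0$ then $h$ is a multiple of $\det\varepsilon_K$, and the polynomials
$h(Wx)$ span the sum of the two irreducible ${\rm SO}(d)$-modules with highest
weights $(r+1,\ldots,r+1,\pm(r+1))$. The $c$ quadrics and a basis of this space
generate $\pp$ minimally.
\end{theorem}

The variety $Z$ is residual to the \emph{isotropic cone} $N=\{x\in M:x^Tx=0\}$,
which we take with its reduced structure. Our proof is in the spirit of linkage
and residual intersections \cite{HU,PS}. The cohomology is computed by Kempf's
method \cite{Kem,Wey}. We need two lemmas.

\begin{lemma}\label{lem:D}
The scheme $\cD=\{(K,[t])\in\Gr(r,U)\times\PP^{n-1}:\varepsilon_K(t)=0\}$ has
pure codimension $\binom{r+1}2$. Its points with all $t_i\ne0$ are smooth, and
they are dense.
\end{lemma}

\begin{proof}
Every component has dimension at least $D=r(n-r)+n-1-\binom{r+1}2$. We stratify
$\cD$ by the number $m\ge1$ of nonzero $t_i$ and by the dimension $j$ of the
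intersection of $K$ with the radical of the form ${\rm diag}(t)$. The image of
$K$ modulo the radical is isotropic of dimension $k=r-j$, so $m\ge2k$. Since
$\dim\OGr(k,m)=k(m-k)-\binom{k+1}2$, a nonempty stratum has dimension
\[
 (m-1)+r(n-m-j)+k(m-k)-\binom{k+1}2\,\,=\,\,D-\delta,
\]
where
\[
 \delta\,\,=\,\,n-m+j(m-2k)-\binom{j+1}2 .
\]
If $j=0$ then $\delta=n-m$. If $j\ge1$ then $\delta$ is nondecreasing in $m$.
For $1\le j\le r-1$ we put $m=2k$ and use \eqref{eq:critical} to get
\[
 \delta\,\ge\,\tfrac12(r-j)(r+j-3)-e\,\ge\, r-2-e\,\ge\,1 .
\]
For $j=r$ we put $m=1$ and get $\delta\ge r-1-e\geq 2$. Hence the stratum with
$m=n$ is dense. On it the form is nondegenerate, so the derivative
$\Hom(K,U/K)\to\Sym^2K^*$ of the equations is surjective.
\end{proof}

We now bring in the vector bundle of \cite[Theorem 2.5 and Remark 2.7]{EMSS}.
Let $\OGr$ be one of the two components of $\OGr(q,2q)$, with tautological
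bundle $R$. Let
\[
 \cE\,=\,\{(x,R)\in M\times\OGr\,:\,{\rm im}\,x\subset R\}
\]
be the total space of $\Hom(U,R)$. The images of the two bundles $\cE$ cover
$N$. Let $\cE_j\subset\cE$ be the open set where ${\rm rank}\,x>q-j$. Its
complement has codimension $j(r+j)$.

The tangent bundle of $\OGr$ is $\wedge^2R^*\subset\Hom(R,V/R)$, and $V/R=R^*$.
A skew form that vanishes on a hyperplane is zero. So the projection
$\cE_2\to M$ is an immersion, and its normal bundle $\cN$ is given by
\begin{equation}\label{eq:normal}
 0\,\to\,\wedge^2R^*\,\to\,U^*\otimes R^*\,\to\,\cN\,\to\,0 .
\end{equation}
Its rank is $g=nq-\binom q2=c-e$, and
$\det\cN=(\det R^*)^{r+1}\otimes(\det U^*)^q$. Let $\Sigma\subset N$ be the
locus where the rank is less than $q$. Then $N^\circ=N\setminus\Sigma$ is smooth
and closed in $M\setminus\Sigma$, and it is the disjoint union of the two
varieties $\cE_1$. The codimension of $\Sigma$ in $M$ is at least $g+r+1$.

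\begin{lemma}\label{lem:bott}
We have $H^i(\cE_1,\Sym^j\cN\otimes\det\cN)=0$ for $0\le j\le e$ and
$1\le i\le e+1$. The $S$-module $H^0(\cE_1,\det\cN)$ is generated by its lowest
graded piece. That piece has degree $-nq$, and it is the irreducible
${\rm SO}(d)$-module $H^0(\OGr,(\det R^*)^{r+1})$.
\end{lemma}

\begin{proof}
Removing a closed set of codimension at least $i+2$ from a smooth variety does
not change $H^i$ of a vector bundle. Since $e+1\le r-1$, we may replace $\cE_1$
by $\cE_2$. There, \eqref{eq:normal} gives a left resolution of
$\Sym^j\cN\otimes\det\cN$ by the bundles
\[
 \mathcal G_a\,=\,\wedge^a(\wedge^2R^*)\otimes\Sym^{j-a}(U^*\otimes R^*)
 \otimes(\det R^*)^{r+1},\qquad 0\le a\le j .
\]
It suffices to show $H^{i+a}(\cE_2,\mathcal G_a)=0$. We have
$i+a\le2e+1\le2r+2$, and $\cE\setminus\cE_2$ has codimension $2r+4$. So this
group equals
\[
 H^{i+a}(\cE,\mathcal G_a)\,=\,
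 H^{i+a}\bigl(\OGr,\ \Sym(U\otimes R^*)\otimes\mathcal G_a\bigr).
\]
The bundle on the right is a sum of Schur powers $S_\lambda R^*$, where
$\lambda$ is a partition with at most $q$ parts. Such $\lambda$ are dominant. By
the Borel-Weil-Bott Theorem \cite[Chapter 4]{Wey}, these bundles have no higher
cohomology, and their spaces of sections are irreducible.

By Cauchy's formula, and up to the factor $(\det U^*)^q$ of degree $-nq$, we have
\[
 H^0(\cE_1,\det\cN)\,=\,\bigoplus_\lambda\, S_\lambda U\otimes
 H^0\bigl(\OGr,\,S_\lambda R^*\otimes(\det R^*)^{r+1}\bigr).
\]
Each summand is irreducible under ${\rm GL}(U)\times{\rm SO}(d)$. The submodule
generated by the summand $\lambda=0$ is stable under this group. Choose general
vectors $w_1,\ldots,w_q\in V$. The leading principal minors of the $q\times q$
matrix $(\langle w_a,x_b\rangle)$ are nonzero on $\cE$. For each $\lambda$, some
monomial in these minors is a highest weight vector of weight $\lambda$ for
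${\rm GL}(U)$. Its product with a nonzero element of the summand $\lambda=0$ is
a nonzero element of the summand $\lambda$. So our submodule is everything.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
Let $\widetilde M$ be the blow-up of $M\setminus\Sigma$ along $N^\circ$, with
exceptional divisor $E=\PP(\cN)$. The $c$ quadrics vanish on $N$, so they are
sections of $\OO(-E)$. Let $\widetilde Z\subset\widetilde M$ be the zero scheme
of these sections.

We claim that $\widetilde Z$ is integral and normal of codimension $c$. Away
from $E$ it equals $X\setminus N$. By Corollary~\ref{cor:slice}(c) with $k=1$,
this is the normal variety $Z\setminus N$. Next, let $x\in N^\circ$ and
$K=\ker x$. The derivative $y\mapsto x^Ty+y^Tx$ of the Gram map kills $T_xN$.
Its image is the $g$-dimensional space of symmetric forms that vanish on
$K\times K$. This identifies $\cN_x$ with that space, and our sections restrict
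to the off-diagonal entries of such a form. Therefore, as schemes,
\[
 \widetilde Z\cap E\,\,=\,\,N^\circ\times_{\Gr(r,U)}\cD .
\]
The map $N^\circ\to\Gr(r,U)$ is smooth because it is ${\rm GL}(U)$-equivariant.
By Lemma~\ref{lem:D}, the scheme $\widetilde Z\cap E$ is generically smooth of
pure codimension $g-1-(n-1)+\binom{r+1}2=c$ in $E$. So no component of
$\widetilde Z$ lies in $E$, and $\widetilde Z$ is an irreducible local complete
intersection. It is regular at the generic points of its Cartier divisor
$\widetilde Z\cap E$, and hence regular in codimension one. Serre's criterion
proves the claim.

We next compute the cohomology of $\OO(lE)$ for $0\le l\le c$. Since
$c\le g+r-3$, we have $H^i(\widetilde M,\OO)=H^i(M\setminus\Sigma,\OO)=0$ for
$1\le i\le c$, and $H^0(\widetilde M,\OO)=S$. The quotient
$\OO(lE)/\OO((l-1)E)$ is the line bundle $\OO(-l)$ on $\PP(\cN)$. It has no
cohomology for $1\le l<g$. For $l\ge g$ its $i$th cohomology is
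$H^{i-g+1}(N^\circ,\Sym^{l-g}\cN\otimes\det\cN)$. Lemma~\ref{lem:bott} and
induction on $l$ give, for $1\le i\le c$,
\begin{equation}\label{eq:vanish}
 H^i(\widetilde M,\OO(lE))\,=\,0\qquad\text{unless $\,i=g-1$ and $\,l\ge g$}.
\end{equation}
They also give $H^{g-1}(\widetilde M,\OO(gE))=H^0(N^\circ,\det\cN)$ and
$H^0(\widetilde M,\OO(E))=S$.

Let $F$ be the span of the $c$ quadrics. The Koszul complex with terms
$\cF_l=\wedge^lF\otimes\OO(lE)$ resolves $\OO_{\widetilde Z}$. We split it into
short exact sequences
\[
 0\,\to\,\cJ_{l+1}\,\to\,\cF_l\,\to\,\cJ_l\,\to\,0\qquad(1\le l\le c),
\]
where $\cJ_1$ is the ideal sheaf of $\widetilde Z$ and $\cJ_{c+1}=0$. By
\eqref{eq:vanish}, $H^l(\cF_l)=0$ for $1\le l\le c$. So
$H^1(\cJ_1)\hookrightarrow H^2(\cJ_2)\hookrightarrow\cdots\hookrightarrow0$, and
the map $S\to H^0(\widetilde Z,\OO)$ is onto. Its kernel is $\pp$, and its
target is a normal domain. Hence $Z$ is normal.

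The image of $H^0(\cF_1)=F\otimes S$ in $H^0(\cJ_1)=\pp$ is $I$. By
\eqref{eq:vanish}, we also have $H^{l-1}(\cF_l)=0$ for $2\le l\le c$ with
$l\ne g$. Therefore
\[
 \pp/I\,\simeq\,H^1(\cJ_2)\,\simeq\,\cdots\,\simeq\,H^{g-1}(\cJ_g)
 \qquad\text{and}\qquad H^g(\cJ_{g+1})\,=\,0 .
\]
We obtain an ${\rm SO}(d)$-equivariant surjection of graded $S$-modules
\begin{equation}\label{eq:surj}
 \wedge^gF\otimes H^0(N^\circ,\det\cN)\,\,\twoheadrightarrow\,\,\pp/I .
\end{equation}
If $e=0$ then $\cF_g=\cJ_g$, so \eqref{eq:surj} is an isomorphism. By
Lemma~\ref{lem:bott}, $\pp/I$ is generated in degree $2g-nq=q(r+1)$ by copies of
the two modules with highest weights $(r+1,\ldots,r+1,\pm(r+1))$. These copies
lift to $\pp$, by complete reducibility.

It remains to identify them. Choose a maximal isotropic subspace, given by the
rows of a matrix $W$, in the family for which the highest weight reads
$(r+1,\ldots,r+1)$. The one-parameter subgroup $(1,\ldots,1)$ has weight $1$ on
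the entries of $Wx$ and weight $-1$ on the complementary variables. A highest
weight vector of degree $q(r+1)$ is thus a polynomial in the entries of $Wx$. It
is invariant under ${\rm SL}(q)$, so it equals $h(Wx)$ for a form $h$ of degree
$r+1$ in the maximal minors. Its translates under ${\rm SO}(d)$ have the same
shape. Now apply Proposition~\ref{prop:model} with $L=\ker W$. Here $V'=0$ and
$K=\ker(Wx)$. By Lemma~\ref{lem:D}, the image of $\cZ$ in $\Gr(r,U)$ is
$\Gamma$. So $h(Wx)$ vanishes on $Z$ if and only if $h$ vanishes on $\Gamma$.

Finally, let $e=0$. If $h\neq0$ and $W$ has rank $q$, then $h(Wx)$ does not
vanish on $N$, so it is not in $I$. By \eqref{eq:surj}, each of the two highest
weights occurs exactly once in degree $q(r+1)$ of $\pp/I$. Hence $h$ is unique
up to scaling, and the last assertions follow.
\end{proof}

\begin{example}[$d=n=6$]\label{ex:six}
Here $q=r=3$ and $e=0$. The determinant \eqref{eq:conic} is an
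${\rm SL}(3)$-invariant of degree $12$ in $Wx$ that vanishes on $Z$. So it is
our $h(Wx)$. The modules with highest weights $(4,4,\pm4)$ are the eighth
symmetric powers of the two half-spin representations $\CC^4$. Each has
dimension $\binom{11}3=165$. We conclude that $\pp_{6,6}$ is minimally generated
by $15$ quadrics and $330$ forms of degree $12$. The span of the latter is
stable under complex conjugation. Thus the real polynomials that vanish on all
orthogonal bases of $\RR^6$ are generated by the quadrics and by the real and
imaginary parts of the determinants \eqref{eq:conic}.
\end{example}

\begin{corollary}\label{cor:degree}
Let $(d,n_0)=(2q,q+r)$ be critical and $n_0\le n\le d$. Then $\pp_{d,n}$ has a
minimal generator of degree $q(r+1)$. In particular, for $d=r(r-1)$ with
$r\geq 3$, the ideal of orthogonal bases of $\RR^d$ needs generators of degree
greater than $d^{3/2}/2$.
\end{corollary}

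\begin{proof}
We have $\pp_{d,n_0}\neq I$ by Theorem~\ref{thm:CS}, so $\pp_{d,n_0}$ has a
minimal generator of that degree. Setting the last $n-n_0$ columns to zero maps
$\pp_{d,n}$ onto $\pp_{d,n_0}$.
\end{proof}

\section{Where the Two Cones Meet}\label{sec4}

We now examine $Z$ along $\Sigma$, which is the intersection of the two
components of the isotropic cone. The outcome is a criterion that is valid for
all $2\le n\le d$.

\begin{theorem}\label{thm:CM}
The following conditions are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] We have $e<0$, so the quadrics generate the prime ideal of $Z_{d,n}$.
\item[(ii)] The variety $Z_{d,n}$ is Cohen-Macaulay.
\item[(iii)] The normalization of $Z_{d,n}$ is Cohen-Macaulay.
\end{itemize}
\end{theorem}

The proof compares the local cohomology of a bigraded ring with the cohomology
of its biprojective variety. Such comparisons are familiar from the study of
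multigraded Rees algebras \cite{Hyr}.

\begin{proof}
Theorem~\ref{thm:CS} shows that (i) implies (ii) and (iii). Suppose $e\ge0$. By
Corollary~\ref{cor:slice}(a) we may assume that $(d,n)$ is critical. Then $Z$ is
normal by Theorem~\ref{thm:equations}, and it suffices to refute (ii).

Apply Proposition~\ref{prop:model} with $\dim L=q-1$. Then $\dim K=r+1$ and $V'$
is a hyperbolic plane. Thus $\xi$ is a pair $(a,b)\in K^*\times K^*$, and
\eqref{eq:model} reads $\varepsilon_K(t)=ab$. We pass to the generic point of
$\Gr(r+1,U)$, with residue field $\FF$. There $\varepsilon_K$ is injective, so
we can eliminate $t$. What remains is a system of
$\binom{r+2}2-n=e+r+1$ bilinear equations in $(a,b)$. Let
$Y\subset\PP^r_\FF\times\PP^r_\FF$ be their zero scheme. It is nonempty because
$e+r+1\le2r$.

If $a\ne0$ and $b\ne0$ then $t\neq0$. At such points $\cY=\cZ$ as schemes, by
Corollary~\ref{cor:slice}(c). Hence the generic fiber of $\cZ$ is the spectrum
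of a bigraded domain $C$, generated over $\FF$ by the coordinates of $a$ and
$b$, whose biprojective variety is $Y$. By Proposition~\ref{prop:model},
\[
 \dim C\,=\,y+2,\qquad\text{where}\quad y\,=\,\dim Y\,=\,r-1-e\,\ge\,2 .
\]
If $Z$ is Cohen-Macaulay then so is $C$. We shall prove that
$H^{y+1}_{\mathfrak m}(C)\ne0$ for $\mathfrak m=(a,b)$.

The variety $Y$ is a complete intersection, with dualizing sheaf $\OO_Y(e,e)$.
Since $e\ge0$, Serre duality gives $H^y(Y,\OO)\neq0$. Let $\pi:Y\to Y_a$ be the
projection onto the image of $Y$ in the first factor. The intersection number of
$Y$ with $y$ hyperplanes from that factor is $\binom{e+r+1}r>0$. So $\pi$ is
generically finite. Its fibers are linear spaces, and therefore $\pi$ is
birational. For $i\ge1$, the sheaf $R^i\pi_*\OO_Y$ is supported where the fibers
have dimension at least $i$. That locus has dimension at most $y-1-i$. The
support of $\pi_*\OO_Y/\OO_{Y_a}$ has dimension less than $y$. The Leray
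spectral sequence now shows that $H^y(Y_a,\OO)\to H^y(Y,\OO)$ is surjective. The
same holds for the image $Y_b$ in the second factor.

Cover the punctured spectrum of $C$ by the open sets $\{a\ne0\}$ and
$\{b\neq0\}$. In bidegree $(0,0)$, the \v Cech complexes of these two sets and
of their intersection are those of $Y_a$, $Y_b$ and $Y$. So the Mayer-Vietoris
sequence contains
\[
 H^{y+1}_{\mathfrak m}(C)_{(0,0)}\,\longrightarrow\,
 H^y(Y_a,\OO)\oplus H^y(Y_b,\OO)\,\longrightarrow\,H^y(Y,\OO).
\]
Each summand in the middle maps onto the nonzero space on the right. Hence the
second map has a kernel, and the group on the left is nonzero.
\end{proof}

\begin{example}[$d=n=6$]
Here $Y$ is a surface cut out by four bilinear forms in $\PP^3\times\PP^3$. Its
dualizing sheaf is trivial. The images $Y_a$ and $Y_b$ are quartic surfaces,
given by $4\times4$ determinants. All three spaces $H^2(\OO)$ are
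one-dimensional, so the four-dimensional ring $C$ has $H^3_{\mathfrak m}(C)\ne0$.
\end{example}

\section{Points on a Cube}\label{sec5}

Our last topic is normality. The obstruction appears in odd dimension, where
$\xi$ is a single linear form.

\begin{theorem}\label{thm:normal}
Let $2\le n\le d$, and exclude the four pairs with $d=n\in\{7,8,9,10\}$. Then
$Z_{d,n}$ is normal if and only if $e<0$ or $(d,n)$ is critical.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:CS} and~\ref{thm:equations}. Suppose
that $e\ge0$ and $(d,n)$ is not critical. The only such pairs with $d\le10$ are
the four excluded ones, so $d\ge11$. If $d$ is even then $e(d-1,n-1)\ge0$. By
Corollary~\ref{cor:slice}(a) we may thus assume that $d=2q+1$ with $q\ge5$. By
Corollary~\ref{cor:slice}(b) we may take $n=q+r+1$ minimal with $e\ge0$. Then
$r\ge4$ and $0\le e\le r-2$. If $r=4$ then $e\le1$.

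Apply Proposition~\ref{prop:model} with $\dim L=q$. Then $\dim K=r+1$, and $\xi$
is a linear form $a\in K^*$. Equation \eqref{eq:model} reads
$\varepsilon_K(t)=a^2$. Over the open set where $\varepsilon_K$ is injective,
$t$ is determined by $a$. There $\cZ$ is a closed cone in the vector bundle with
fibers $K^*$. We shall exhibit a point $K_0$ over which the projectivization of
$\cZ$ has a disconnected fiber.

Let $v_0,\ldots,v_r$ be a basis of $\CC^{r+1}$, with coordinates
$z_0,\ldots,z_r$. For $A\subset\{1,\ldots,r\}$ put $v_A=v_0+\sum_{i\in A}v_i$.
These are the vertices of an $r$-cube. Call $A$ \emph{admissible} if it contains
none of the $e$ pairs $\{1,2\},\ldots,\{1,e+1\}$. The points $v_A$ with $A$
admissible are precisely the common zeros in $\PP^r$ of the $r+e$ independent
quadrics
\begin{equation}\label{eq:cube}
 z_i(z_i-z_0)\quad(1\le i\le r)\qquad\text{and}\qquad z_1z_j\quad(2\le j\le e+1).
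\end{equation}
The number of admissible sets with $|A|\le2$ is $1+r+\binom r2-e=n$. Let
$\ell_1,\ldots,\ell_n$ be the corresponding vectors $v_A$. They span
$\CC^{r+1}$, so they define a subspace $K_0\subset U$ with $K_0^*=\CC^{r+1}$.

The quadric $z_0^{2-|B|}\prod_{i\in B}z_i$ takes the value $1$ at $v_A$ if
$B\subset A$, and the value $0$ otherwise. This triangularity shows that
$\varepsilon_{K_0}$ is injective. The annihilator of its image has dimension
$\binom{r+2}2-n=r+e$, so it is spanned by \eqref{eq:cube}. Hence the fiber of
$\cY$ over $K_0$ is, as a set, the union of the finitely many lines $\CC v_A$
with $A$ admissible.

Let $A$ be an admissible triple. Third differences of a quadratic function
vanish, so
\[
 v_A^2\,\,=\,\,\sum_{B\subsetneq A}(-1)^{|B|}\,v_B^2 .
\]
Thus exactly seven $t_i$ are nonzero at the point $(K_0,v_A)$ of $\cY$. We compute
\[
 e(d-7,n-7)\,=\,\binom{r-3}2-(q-3)\,=\,e-3r+9\,\le\,7-2r\,<\,0 .
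\]
By Corollary~\ref{cor:slice}(c), the point $(K_0,v_A)$ lies in $\cZ$. There are
at least two admissible triples. For $r\ge5$ we take triples in
$\{2,\ldots,r\}$, and for $r=4$ we take $\{1,3,4\}$ and $\{2,3,4\}$. So the
fiber of $\PP(\cZ)$ over $K_0$ is a finite set with at least two points.

Suppose now that $Z$ is normal. Then so is $\cZ$. Over a small affine
neighborhood of $K_0$, its coordinate ring is a normal domain
$C=\bigoplus_{m\ge0}C_m$, graded by the degree in $a$. The ring
$H^0({\rm Proj}\,C,\OO)$ is finite over $C_0$, and it consists of fractions of
degree zero. By normality it equals $C_0$. Zariski's connectedness theorem
\cite[Corollary III.11.3]{Har} implies that all fibers of
${\rm Proj}\,C\to{\rm Spec}\,C_0$ are connected. This is a contradiction.
\end{proof}

Systems of quadrics like \eqref{eq:cube} are familiar as extremal examples in
higher Castelnuovo theory \cite{EGH}. We end with the smallest cubes, which
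show where our argument stops.

\begin{example}[$r=3,4$]
For $(d,n)=(13,11)$ we have $r=4$ and $e=0$. The points $\ell_i$ are $11$
vertices of the $4$-cube, and five vertices remain. For $(d,n)=(11,10)$ we have
$e=1$, and two admissible vertices remain. This is the smallest pair for which
we prove that $Z$ is not normal. For $(d,n)=(9,9)$ we have $e=2$, and only one
admissible vertex remains. The same happens for $(d,n)=(7,7)$, where the seven
points $\ell_i$ determine the eighth vertex of the $3$-cube. In these two cases
the fiber of $\PP(\cZ)$ is not shown to be disconnected. By
Corollary~\ref{cor:slice}(a), there is an integer $n_0$ such that the closure of
the orthogonal bases of $\CC^n$ is normal exactly for $n<n_0$. Our results show
that $7\le n_0\le11$.
\end{example}

\end{document}
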